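# Mori chambers, base loci and interpolation on blow-ups of projective space at any number of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X be the blow-up of ℙⁿ at s very general points, with n and s arbitrary. We describe the canonically negative part of its birational geometry. The extremal rays of the pseudoeffective cone there are spanned by Weyl divisors. On the cone these divisors generate, Weyl chambers, Mori chambers and stable base locus chambers coincide. The corresponding models are smooth, and every linear system has the Weyl expected dimension. In particular, we compute the dimension of every Cremona-reduced system of degree d whose multiplicities sum to less than (n+1)d. We deduce both conjectures of Brambilla, Dumitrescu, Postinghel and Santana Sánchez on X³₈ and X⁵₉, and the dimension conjecture for X⁴₈.

## 1. Introduction

### Notation

We work over ℂ, with n ≥ 2 and s ≥ n+1. Let $X=X^n_s$ be the blow-up of $\mathbb P^n$ at $p_1,\dots,p_s$. The points are always *Cremona-general*: they are in linearly general position, and remain so after any sequence of standard Cremona transformations. *Very general* means that their affine coordinates are algebraically independent over ℚ.

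Put $\Lambda=\operatorname{Pic}X$, $K=K_X$, and write $D=(d;m_1,\dots,m_s)=dH-\sum m_iE_i$. The curve classes $h,e_i$ satisfy $h\cdot D=d$ and $e_i\cdot D=m_i$. With $\Gamma=\{1,\dots,n+1\}$, set
$$F=(n+1)h-\sum_{i=1}^s e_i,\qquad \alpha=H-\sum_{i\in\Gamma}E_i,\qquad \alpha^\vee=(n-1)h-\sum_{i\in\Gamma}e_i .$$
The Weyl group $W$ is generated by the permutations of the points and by the Cremona reflection
$$\mathrm{Cr}(D)=D+(\alpha^\vee\cdot D)\alpha,\qquad \mathrm{Cr}(c)=c+(c\cdot\alpha)\alpha^\vee .$$
It fixes $K$ and $F$ and preserves the form $\langle D,D\rangle=(n-1)d^2-\sum m_i^2$. We have $\langle -K,D\rangle=(n-1)F\cdot D$, so $\{F>0\}$ is the *K-negative* half-space.

The *Weyl divisors* form the orbit $\mathcal E=W\cdot E_1$. Each $B\in\mathcal E$ has $F\cdot B=1$. Let
$$\mathcal C=\operatorname{cone}(\mathcal E)$$
be the set of their finite nonnegative real combinations. A class is *standard* if $d\ge m_1\ge\dots\ge m_s\ge0$ and $\alpha^\vee\cdot D\ge0$. Cremona transformations and removal of fixed exceptional divisors reduce every nonempty linear system to a standard one.

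The *linear* curve classes are $c_I=(|I|-1)h-\sum_{i\in I}e_i$. For $1\le j\le n$, let $\mathcal W_j$ be the $W$-orbit of the $c_I$ with $|I|=j$, and let $\mathcal W=\bigcup_j\mathcal W_j$. Since $-K\cdot c_I=2|I|-n-1$, a class $c\in\mathcal W$ determines its index $j(c)$. Since $\mathrm{Cr}(c_I)=-c_{\Gamma\setminus I}$ for $I\subset\Gamma$, we have $-\mathcal W_j=\mathcal W_{n+1-j}$.

A class $\delta h-\sum\mu_ie_i$ is *positive* if $\delta\ge0$ and all $\mu_i\ge0$. Let $\mathcal W_j^+$ be the set of positive classes in $\mathcal W_j$. The hyperplanes $c^\perp$ with $c\in\mathcal W$ are the *walls*. The components of their complement in $\operatorname{int}\mathcal C$ are the *Weyl chambers* of [BDPS].

### Previous results

For n = 2, the theorems below are classical [Nag, Ha]. When X is a Mori dream space, its cones and chambers are known [Mu2, CT, AM, CCF]. Brambilla, Dumitrescu, Postinghel and Santana Sánchez asked what survives for arbitrary s [BDPS, §§7–8].

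Stenger and Xie [SX] determined the effective and movable cones of $X^3_8$. Araujo, Castravet, Kaur and Martinelli [ACKM] treated s = n+4, using Gale duality and moduli of sheaves on a surface. They found the K-negative part of the pseudoeffective cone, and decomposed the K-negative part of the movable cone into nef cones of smooth models. They left larger s open.

The dimension formula was known for s ≤ n+3 [BDP1, LPS]. In $\mathbb P^3$, De Volder and Laface treated eight points and points on an elliptic quartic [DL1, DL2]. For arbitrary n and s, [BDP1, Theorem 5.3] covers systems with $\sum m_i\le nd$, up to a bounded additive term. The case $X^4_8$ was conjectured in [BDP2].

### Results

**Theorem A (cone theorem).** The cone $\mathcal C$ contains every prime divisor with $F\cdot D>0$ and every class of $\overline{\mathrm{Mov}}(X)$ with $F\cdot D>0$. The latter classes are exactly the $W$-translates of the standard classes with $F\cdot D>0$. Moreover
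$$\overline{\mathrm{Eff}}(X)=\overline{\mathrm{Eff}}(X)_{F\le0}+\mathcal C ,$$
so every extremal ray in $\{F>0\}$ is spanned by a Weyl divisor.

**Theorem B (Mori chambers).** The walls are locally finite in $\operatorname{int}\mathcal C$. Every rational $D\in\mathcal C$ lies in the closure of a chamber and has a finitely generated section ring. For each chamber $\sigma$ there is a birational contraction $\varphi:X\dashrightarrow Y_\sigma$ onto a smooth projective variety with
$$\bar\sigma\cap\mathcal C=\Big(\varphi^*\mathrm{Nef}(Y_\sigma)+\sum_{B\ \varphi\text{-exceptional}}\mathbb R_{\ge0}B\Big)\cap\mathcal C .$$
Crossing the wall of $c\in\mathcal W_j$ from $c>0$ to $c<0$ is the standard flip of one $\mathbb P^{j-1}$ with normal bundle $\mathcal O(-1)^{n+1-j}$. For $j=1$ this is a blow-up, and for $j=n$ a blow-down.

**Theorem C (base loci).** Let the points be very general. The Weyl planes of [BDPS] are subvarieties $\Pi_c$ of dimension $j(c)-1$, indexed by the $e_i$ and the positive $c\in\mathcal W$ with $j(c)\ge2$. The stable base locus of a rational $D\in\mathcal C$ is
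$$\mathbb B(D)=\bigcup_{c\cdot D<0}\Pi_c ,$$
and it contains no other Weyl plane. The asymptotic multiplicity of $D$ along $\Pi_c$ is $\max(0,-c\cdot D)$. In particular, Weyl chambers and stable base locus chambers coincide in $\mathcal C$.

**Theorem D (interpolation).** Let the points be very general and let $D\in\mathcal C$ be integral. For example, $D$ may be any standard class with $\sum m_i<(n+1)d$. Then
$$h^0(X,D)=\binom{n+d}{n}+\sum_{j=1}^n(-1)^j\sum_{c\in\mathcal W_j^+}\binom{n-j-c\cdot D}{n}.\tag{1.1}$$
Here $\binom an=0$ for $a<n$, and the sum is finite.

The right side is the Weyl expected dimension of [BDPS, Definition 8.1]. Theorems C and D are new even for s = n+4. In a large range, (1.1) reduces to the Fröberg–Iarrobino formula.

**Corollary 1.1.** Let $s\ge n+3$ and let the points be very general. If $D$ is integral and standard, $\sum m_i<(n+1)d$, and $m_1+\dots+m_{n+3}\le nd+1$, then $h^0(X,D)$ is the coefficient of $t^d$ in $(1-t)^{-n-1}\prod_i(1-t^{d-m_i+1})$.

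**Corollary 1.2.** Let the points be very general.

1. On $X^3_8$ and $X^5_9$, the Weyl, Mori and stable base locus decompositions of the whole pseudoeffective cone coincide. This is [BDPS, Conjecture 7.7].
2. On these two varieties, the cone of moving curves is generated by $F$, $W\cdot h$ and $W\cdot(h-e_1)$. This is [BDPS, Conjecture 7.10].
3. Formula (1.1) holds for every effective divisor on $X^4_8$ and on $X^5_9$. The first case is [BDP2, Conjecture 1].

Theorems A–C answer [BDPS, Question 7.9], with $\mathcal C$ as the domain of the decomposition. This restriction is needed because $\{F>0\}$ also contains $D'+tE_s$ for any effective $D'$ on $X^n_{s-1}$ and $t\gg0$. Example 7.1 shows that Theorem C can fail immediately beyond $F^\perp$. We do not solve the interpolation problem on that side; for n = 2 it is the Segre–Harbourne–Gimigliano–Hirschowitz conjecture.

### Method

The Cox ring of X is usually not finitely generated. However, inverting the equation of a Weyl divisor removes one point, a device used for del Pezzo surfaces in [BP]. Iterating it produces infinitely many toric charts. A convexity argument (§3) shows that semistability for a class in $\mathcal C$ can be tested in these charts. Variation of GIT [Th, HK] can then be carried out without finite generation (§4). For Theorems C and D we specialize the points to a curve of genus one, in the tradition of [Nag, Ha, DL2].

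## 2. Toric charts

For $n+1\le k\le s$, let $\Lambda_k$, $W_k$, $\mathcal E_k$, $\mathcal C_k$ and $R^{(k)}$ be the Picard group, Weyl group, set of Weyl divisors, cone and Cox ring for the first $k$ points. We regard $\Lambda_k\subset\Lambda$ and $W_k\subset W$. Let $\pi_k:\Lambda\to\Lambda_k$ be the projection killing $E_{k+1},\dots,E_s$. It commutes with $W_k$.

The ring $R=R^{(s)}=\bigoplus_D R_D$ is factorial [EKW], and $T=\operatorname{Hom}(\Lambda,\mathbb C^*)$ acts on $\operatorname{Spec}R$. For each $w\in W$, the variety X is isomorphic in codimension one to the blow-up of another Cremona-general configuration, whose tautological basis is $wH,wE_1,\dots,wE_s$ [Do, Mu1]. We call this a *change of marking*. It does not change $R$.

For $B\in\mathcal E$ it follows that $R_{kB}=\mathbb Cx_B^k$ for a prime element $x_B$. A *Weyl monomial* is a product of such elements. For $z\in\operatorname{Spec}R$ put
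$$M_z=\{B\in\mathcal E: x_B(z)\ne0\}.$$

Multiplying by a high power of $x_{E_i}$ removes the vanishing condition at $p_i$. Hence
$$R[x_{E_{k+1}}^{-1},\dots,x_{E_s}^{-1}]=R^{(k)}[x_{E_{k+1}}^{\pm1},\dots,x_{E_s}^{\pm1}].\tag{2.1}$$
The variety $X^n_{n+1}$ is toric. Its Weyl divisors are $E_i$ and $H_i=E_i+\alpha$ for $i\in\Gamma$, and $R^{(n+1)}$ is the polynomial ring in $x_i=x_{E_i}$ and $y_i=x_{H_i}$. Writing $D=d\alpha+\sum(d-m_i)E_i$ gives
$$\mathcal C_{n+1}=\{h\ge0,\ \mathrm{Cr}(h)\ge0,\ h-e_i\ge0\ (i\in\Gamma)\}.\tag{2.2}$$

The *frame* of $w\in W$ is $\{wE_{n+2},\dots,wE_s\}$. Let $U_w\subset\operatorname{Spec}R$ be the open set where the sections of the frame are nonzero. By (2.1),
$$U_w\cong\mathbb A^{2n+2}\times\mathbb G_m^{s-n-1}.$$
The *coordinate classes* of this chart are the frame together with $w\mathcal E_{n+1}$. The union $U=\bigcup_wU_w$ is smooth, separated and locally of finite type.

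**Lemma 2.1.** Let $S$ be a set of coordinate classes of $U_1$ containing the frame.

(a) The lattice $\mathbb ZS$ is saturated in $\Lambda$.

(b) If $S$ spans a hyperplane, then either it is $c_I^\perp$ with $\emptyset\ne I\subsetneq\Gamma$, or $\mathcal C$ lies on one side of it.

(c) For such $I$, the form $c_I$ equals $1$ on $E_i$ for $i\in I$, and $-1$ on $H_i$ for $i\in\Gamma\setminus I$. The other $s$ coordinate classes form a basis of $\Lambda\cap c_I^\perp$. Those lying in $\mathcal E_{n+1}$ generate $\mathcal C_{n+1}\cap c_I^\perp$.

*Proof.* Work modulo the frame, in the basis $\alpha,E_1,\dots,E_{n+1}$. If $S$ contains a pair $\{E_i,H_i\}$, then $\mathbb ZS$ is spanned by $\alpha$ and some of the $E_l$. In corank one its span is some $(h-e_l)^\perp$. Otherwise $S$ is part of a basis that contains $\alpha$ and one class from each pair. In corank one its span is $c_I^\perp$, where $I=\{i:H_i\in S\}$.

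The forms $h-e_l$, $-c_\emptyset=h$ and $c_\Gamma=\mathrm{Cr}(h)$ are nonnegative on effective classes. This proves (a) and (b). Part (c) follows by evaluation and from the relations $E_i+H_l=H_i+E_l$. ∎

## 3. Convex descent

Call $D\in\Lambda_{\mathbb R}$ *admissible* if the following hold for every $w\in W$:

- $\pi_{n+1}(wD)\in\mathcal C_{n+1}$;
- for each $n+1\le k\le s$, either $\pi_k(wD)=0$ or $F\cdot\pi_k(wD)>0$.

Admissible classes form a $W$-invariant convex cone. The map $\pi_k$ sends them to admissible classes for $k$ points.

We use a standard fact [Kac, Proposition 3.12]. If $D$ is nonnegative on the simple coroots $\alpha^\vee$, $e_i-e_{i+1}$, then $wD-D$ is a nonnegative combination of the simple roots $\alpha$, $E_i-E_{i+1}$. The dual statement holds for curve classes.

**Lemma 3.1.** Suppose $F\cdot D>0$, and $D$ is a prime divisor, or lies in $\overline{\mathrm{Mov}}(X)$, or is standard. Then $D$ is admissible. Unless $D$ is a Weyl divisor, every $wD$ has nonnegative multiplicities.

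*Proof.* In the first two cases, change the marking. Then $wD$ is either some $E_i$ or has nonnegative multiplicities, and $\pi_{n+1}(wD)$ is pseudoeffective, so lies in $\mathcal C_{n+1}$.

In the third case, the forms $h$, $h-e_1$ and $e_s$ are nonnegative on $D$ and on all simple roots. They are therefore nonnegative on $W\cdot D$. This gives nonnegative multiplicities and the inequalities (2.2).

Finally, forgetting nonnegative multiplicities can only increase $F$. ∎

**Lemma 3.2.** Let $\emptyset\ne M\subset\mathcal E$ and $F\cdot D>0$. Suppose that for each $B\in M$ there is $t\in\mathbb R$ with $D+tB\in\operatorname{cone}(M)$. Then $D\in\operatorname{cone}(M)$.

*Proof.* Let $\nu=h+\sum_i(h-e_i)$. Its summands are coordinates on $\Lambda$ and are nonnegative on $\mathcal E$. So for each $N$, only finitely many $B\in\mathcal E$ have $\nu(B)\le N$.

Suppose $D$ is not in the closure of $\operatorname{cone}(M)$. Choose a linear form $\lambda\ge0$ on $M$ with $\lambda(D)<0$. After adding a small positive multiple of $\nu$, we may assume that $\lambda$ attains its minimum $\mu\ge0$ on $M$, say at $B$. Then $\lambda-\mu F$ is nonnegative on $M$, zero on $B$, and negative on $D$. This contradicts the hypothesis at $B$. So $D$ lies in the closure.

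If $D$ lies in the relative interior, we are done. Otherwise choose $\lambda\ge0$ on $M$, not identically zero there, with $\lambda(D)=0$. Put $M'=M\cap\ker\lambda$.

Suppose $M'$ is empty, and fix $N>\nu(D)/(F\cdot D)$. For large $a$, the form $a\lambda+\nu-NF$ is nonnegative on $M$ and negative on $D$, which is impossible. So $M'$ is nonempty. It inherits the hypothesis and spans a smaller space than $M$, and we conclude by induction. ∎

Call $M\subset\mathcal E$ *extendable* if, for all $w\in W$ and $n+2\le k\le s$,
$$wE_{k+1},\dots,wE_s\in M\quad\Longrightarrow\quad M\cap w\mathcal E_k\ne\emptyset .$$
For $k=s$ this says that $M\neq\emptyset$. If $M$ contains the frame of $w$, put
$$\omega_w(M)=\operatorname{cone}(M\cap w\mathcal E_{n+1})+\sum_{i\ge n+2}\mathbb R\,wE_i .$$

**Proposition 3.3.** Let $M$ be extendable and $D$ admissible. If $D\in\omega_w(M)$ for every $w$ whose frame lies in $M$, then $D\in\operatorname{cone}(M)$.

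*Proof.* We induct on $s$. The case $s=n+1$ is a tautology. We may assume $D\ne0$, so $F\cdot D>0$.

Let $B\in M$. After applying an element of $W$, we have $B=E_s$. Then $M\cap\mathcal E_{s-1}$ and $\pi_{s-1}D$ satisfy the hypotheses for $s-1$ points. Hence $D+m_sB=\pi_{s-1}D\in\operatorname{cone}(M)$. Now apply Lemma 3.2. ∎

Taking $M=\mathcal E$, and applying Lemma 3.1 to Weyl divisors, gives the following.

**Corollary 3.4.** The admissible classes are exactly the classes of $\mathcal C$.

## 4. Walls and models

We prove the results of this section by induction on $s$, together with the following statement.

> **(N$_s$)** If $D\in\mathcal C$ is integral and nonzero, every element of $R_D$ lies in the radical of the ideal $(x_B:B\in\mathcal E)$.

Assume (N$_k$) for all $n+1\le k<s$ and all Cremona-general configurations.

### 4.1 Semistability

For rational $D\in\mathcal C$, let $V(D)\subset\operatorname{Spec}R$ be the union of the open sets $\{g\ne0\}$, where $g$ runs over the Weyl monomials whose degree is a positive multiple of $D$. Thus $z\in V(D)$ if and only if $D\in\operatorname{cone}(M_z)$.

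Call $D$ *degenerate* if it lies in the span of a frame. In that case it has Iitaka dimension zero.

**Lemma 4.1.** If $D$ is nondegenerate, then $V(D)\subset U$. For $z\in U$ and any rational $D\in\mathcal C$, the following are equivalent:

(i) $z\in V(D)$;

(ii) some section of a positive multiple of $D$ is nonzero at $z$;

(iii) $D\in\omega_w(M_z)$ for every chart $U_w$ containing $z$.

*Proof.* Let $z$ be any point of $\operatorname{Spec}R$ with $E_{k+1},\dots,E_s\in M_z$, where $n+2\le k<s$. Suppose $f(z)\ne0$, where $f$ has degree $D'\in\mathcal C$ and $\pi_kD'\ne0$. By (2.1), $f$ is a unit times an element of $R^{(k)}$ of degree $\pi_kD'$. This degree lies in $\mathcal C_k$ by Corollary 3.4. By (N$_k$), $M_z$ meets $\mathcal E_k$. The same holds in every marking.

If $z\in V(D)$ with $D$ nondegenerate, this observation extends an element of $M_z$, step by step, to a frame. Hence $z\in U$.

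If $z\in U$, then $M_z$ contains $s-n-1$ independent classes. For $k\ge n+2$, one of them lies outside the span of any $s-k$ given classes. So the observation shows that $M_z$ is extendable, and Proposition 3.3 gives (iii)⇒(i).

The implication (i)⇒(ii) is clear. For (ii)⇒(iii), expand the section in the coordinates of $U_w$. One of its monomials is nonzero at $z$. ∎

### 4.2 Each wall has one fixed orbit

Regard $c\in\mathcal W_j$ as a one-parameter subgroup of $T$, acting on $R_D$ with weight $c\cdot D$. Call $U_w$ *adapted* to $c$ if $c=\pm w(c_I)$ with $\emptyset\ne I\subsetneq\Gamma$. In an adapted chart, the locus where all coordinates of weight zero are nonzero is
$$N_c=\mathbb A^j\times\mathbb A^{n+1-j}\times\mathbb G_m^s,$$
with weights $1,-1,0$ on the three factors. Put
$$O_c=0\times0\times\mathbb G_m^s,\qquad S_c=\mathbb A^j\times0\times\mathbb G_m^s .$$
Then $O_c=O_{-c}=S_c\cap S_{-c}$ is a single $T$-orbit.

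**Lemma 4.2.** The sets $O_c$ and $S_c$ do not depend on the adapted chart, and every chart meeting $O_c$ is adapted. For $z\in S_c$,
$$\mathcal E\cap c^\perp\subset M_z\subset\{c\ge0\},\qquad z\in V(D)\ \text{ for all rational }D\in\mathcal C\cap c^\perp.\tag{4.1}$$

*Proof.* Let $z\in O_c$, and let $U_w$ be any chart containing $z$. The degrees of the coordinates of $U_w$ that are nonzero at $z$ generate the annihilator of the stabilizer of $z$. They therefore span $c^\perp$. The class $c$ is primitive and takes both signs on $\mathcal E$. By Lemma 2.1, $U_w$ is adapted, and the coordinates nonzero at $z$ are exactly those of weight zero.

By Lemma 2.1(c) and admissibility, every $D\in\mathcal C\cap c^\perp$ lies in $\omega_w(M_z)$. Lemma 4.1 gives $z\in V(D)$. Taking $D=B\in\mathcal E\cap c^\perp$ gives $x_B(z)\ne0$. So $z$ lies in every adapted chart, and $O_c$ is independent of the chart.

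Finally, $S_c=\{z\in U:\lim_{t\to0}c(t)z\in O_c\}$. This description is intrinsic and gives (4.1). ∎

Let $\sigma_0\subset\mathcal C$ be the interior of $\operatorname{cone}(H,E_1,\dots,E_s)$.

**Lemma 4.3.**

(a) For every $c\in\mathcal W$, either $c$ or $-c$ is positive.

(b) The positive classes $c\in\mathcal W$ with $\mathrm{Cr}(c)$ not positive are the $c_I$ with $\emptyset\ne I\subsetneq\Gamma$.

(c) For $D\in\mathcal C$, only finitely many positive $c\in\mathcal W$ have $c\cdot D<0$. The walls are locally finite in $\operatorname{int}\mathcal C$, and each $D\in\mathcal C$ lies in the closure of a chamber.

(d) The classes $-e_i$ are the only positive classes of $\mathcal W$ of degree zero, and the only elements of $\mathcal W_1^+$.

(e) If $c\in\mathcal W$ is positive and nonlinear with $\mu_1\ge\dots\ge\mu_s$, then $c\cdot\alpha<0$. So $\mathrm{Cr}(c)$ is positive and has smaller degree.

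*Proof.* Suppose $c^\perp$ contains a rational $D\in\mathcal C$ with $m_i<0$. Then $x_{E_i}$ divides all sections of multiples of $D$. By (4.1) it is nonzero on $O_c$, and so $c\cdot E_i=0$. It follows that no wall meets $\sigma_0$, which is (a).

A wall separating $\sigma_0$ from $\mathrm{Cr}(\sigma_0)$ contains a rational class of $\mathcal C$ with $m_i<0$ for all $i\ge n+2$. Then $O_c\subset U_1$, so $U_1$ is adapted to $c$. This proves (b).

By (b) and induction on word length, only finitely many walls separate $\sigma_0$ from $w\sigma_0$. Every Weyl divisor lies in the closure of some $w\sigma_0$. This gives the first assertion of (c). Apply it to the vertices of a small simplex to get local finiteness. Apply it to a segment from $\sigma_0$ to $D$ to get the last assertion.

If $c$ is positive of degree zero, then $-(n-1)\sum\mu_i=2j(c)-n-1\ge1-n$, so $c=-e_i$. A class $-w(e_1)\in\mathcal W_1$ has degree at most zero, since $w^{-1}H$ has nonnegative multiplicities. This proves (d).

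In (e), suppose $c\cdot\alpha\ge0$. Then $c$ is nonnegative on all simple roots, so every class in $W\cdot c$ has degree at least $\deg c>0$. But this orbit contains a class $-c_I$, of degree at most zero. Hence $c\cdot\alpha<0$, and (b) gives the rest. ∎

**Lemma 4.4.** Let $A$ be a rational class in a chamber, and let $z\in V(A)$. Then $z$ has trivial stabilizer. For rational $D\in\mathcal C$,
$$z\notin V(D)\iff z\in S_c\ \text{ for some }c\in\mathcal W\text{ with }c\cdot D<0 .$$

*Proof.* By Lemma 2.1(b), $A$ lies on no hyperplane spanned by coordinate classes that include the frame. So for each chart containing $z$, the cone $\omega_w(M_z)$ has $A$ in its interior. By Lemma 2.1(a), the stabilizer is trivial.

Suppose $z\notin V(D)$. By Lemma 4.1, some $\omega_w(M_z)$ has a facet separating $A$ from $D$. By Lemma 2.1, this facet spans $c^\perp$ for a class $c$ to which $U_w$ is adapted. Choose the sign so that $c\ge0$ on $\omega_w(M_z)$. Then the coordinates of weight zero are nonzero at $z$, and those of negative weight vanish. So $z\in S_c$ and $c\cdot D<0$.

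The converse follows from (4.1). ∎

Consequently $V(A)$ depends only on the chamber $\sigma$ containing $A$. We denote it by $V(\sigma)$. Also $V(\sigma)\subset V(D)$ for rational $D\in\bar\sigma\cap\mathcal C$.

### 4.3 The quotients

Let $D$ be nondegenerate. The sets $\{g\ne0\}$ covering $V(D)$ are affine open subsets of $U$, hence of finite type. Their quotients by $T$ glue to a good quotient $Z(D)$, which is an open subscheme of $\operatorname{Proj}\bigoplus_kR_{kD}$.

For $A\in\sigma$, the quotient $Y_\sigma=Z(A)=V(\sigma)/T$ is smooth. Each $D\in\Lambda$ defines a line bundle $L_D$ on $Y_\sigma$, whose sections are the functions of degree $D$ on $V(\sigma)$.

**Lemma 4.5.** Let $D\in\bar\sigma\cap\mathcal C$ be integral and nondegenerate, and let $A\in\sigma$ be rational. Let $z$ lie in a closed orbit of $V(D)$ and in a chart $U_w$. Let $N\subset U_w$ be the open set obtained by inverting the coordinates that are nonzero at $z$.

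Over a neighbourhood of the image of $z$, the map $f:Y_\sigma\to Z(D)$ is the restriction of the toric GIT morphism $N/\!/_AT\to N/\!/T$ to an open subset of the target. The bundle $L_D$ is trivial there. Consequently $f$ is proper and surjective, and $R^qf_*L_D=0$ for $q>0$.

*Proof.* Choose one of the affine sets $\{g\ne0\}$ containing $z$. In it, the closed orbit $Tz$ and the complement of $N$ are separated by an invariant function. So there is $g'\in R_{kD}$, with $k>0$, such that
$$z\in\{g'\ne0\}\subset N\cap\{g\ne0\}.$$

Some monomial of $g'$ is nonzero at $z$. So $D$ lies in the span of the degrees of the inverted coordinates. By Lemma 2.1(a), $N$ has a unit of degree $D$. This trivializes $L_D$. It also shows that $\{g'\ne0\}$ is the preimage of an open subset of $N/\!/T$.

On $\{g'\ne0\}$, the set $V(\sigma)$ agrees with the $A$-semistable locus of $N$. Indeed, if $u$ is a function on $N$ of degree $lA$ with $l>0$, then for large $m$ the product $ug'^m$ lies in $R$ and has degree in $\sigma$. Now use Lemma 4.1.

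Finally, $N/\!/_AT$ is toric, and projective and dominant over the affine toric variety $N/\!/T$. Its fan has convex support, so its structure sheaf has no higher cohomology [CLS, Theorem 9.2.3]. ∎

Let $\sigma_+\subset\{c>0\}$ and $\sigma_-\subset\{c<0\}$ be adjacent chambers. Let $D_0\in\operatorname{int}\mathcal C$ be an integral class on their common facet and on no other wall.

Apply Lemma 4.5 to $D_0$. By Lemma 2.1, the degrees of the inverted coordinates span either $\Lambda$ or $c^\perp$. In the first case, both maps $Y_{\sigma_\pm}\to Z(D_0)$ are locally isomorphisms. In the second case, $z\in O_c$ and $N=N_c$. Therefore
$$V(\sigma_\pm)=V(D_0)\setminus S_{\mp c}.\tag{4.2}$$

The two models thus differ only over the point $o\in Z(D_0)$ that is the image of $O_c$. Over a neighbourhood of $o$, they are the two quotients of $\mathbb A^j\times\mathbb A^{n+1-j}$ by $\mathbb G_m$ with weights $(1,-1)$. This is the standard flip. The fibre of $Y_{\sigma_+}$ over $o$ is
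$$P_c=(S_c\setminus O_c)/T\cong\mathbb P^{j-1},\qquad L_D|_{P_c}=\mathcal O(c\cdot D).$$

### 4.4 Proof of Theorem B and (N$_s$)

*Projectivity.* The set $V(\sigma_0)$ is the locus where all $x_{E_i}$ and some $y_i$ are nonzero. So $Y_{\sigma_0}=\mathbb P^n$, with $L_D=\mathcal O(d)$.

If $Y_{\sigma_+}$ is proper, then Lemma 4.5 shows that $Z(D_0)$ is proper, and then that $Y_{\sigma_-}$ is proper. Every chamber is reached from $\sigma_0$ by finitely many wall crossings. So every $Y_\sigma$ is proper. As a quasi-compact open subscheme of a Proj, it carries the ample bundle $L_A$ for integral $A\in\sigma$. Hence it is projective.

*Section rings.* Let $D\in\bar\sigma\cap\mathcal C$ be integral and nonzero. Since $V(\sigma)\subset V(D)$, finitely many Weyl monomials of some degree $kD$ generate $L_D^k$. So $\bigoplus_mH^0(Y_\sigma,L_D^m)$ is a finite module over the algebra these monomials generate. Its elements lie in the fraction field of $R$ and are integral over $R$, so they lie in $R$. Thus
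$$H^0(Y_\sigma,L_D^m)=H^0(X,mD)\qquad(m\ge0),\tag{4.3}$$
and the section ring is finitely generated. A homogeneous integral equation for an element of $R_D$ gives (N$_s$). This closes the induction.

*The map from X.* For small rational $\varepsilon>0$, the class $H-\varepsilon\sum E_i$ is ample and standard, and has $F>0$. By Lemma 4.3(c),(d), it lies in a chamber $\sigma_X$. The classes of $\mathcal W$ that are positive on $\sigma_X$ are the $e_i$ and the positive classes with $j\ge2$. By (4.3), $Y_{\sigma_X}=X$.

A very ample system contains two coprime sections, so $U\setminus V(\sigma_X)$ has codimension at least two. Hence each $\varphi:X\dashrightarrow Y_\sigma$ is a birational contraction, and $\varphi_*D=L_D$.

*The Mori chamber.* Let $\mathfrak M$ be the cone in parentheses in Theorem B. For integral $D\in\sigma$, the bundle $L_D$ is ample, and (4.3) shows that $D-\varphi^*L_D$ is effective and exceptional. So $\bar\sigma\subset\mathfrak M$.

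Conversely, let $D\in\mathcal C\cap\operatorname{int}\mathfrak M$ be integral. Then $L_D$ is ample, and sections of its powers extend to X. So $V(\sigma)\subset V(D)$. For each facet $c^\perp$ of $\sigma$ with $c>0$ on $\sigma$, the set $S_c$ meets $V(\sigma)$, and hence $c\cdot D\ge0$. Thus $D\in\bar\sigma$. The rays of such classes are dense in $\mathfrak M\cap\mathcal C$. ∎

### 4.5 Proof of Theorem A

The first assertion follows from Lemma 3.1 and Corollary 3.4.

Let $D\in\overline{\mathrm{Mov}}(X)$ have $F\cdot D>0$, and write $D=\sum t_BB$. The degrees of the classes $wD$ are nonnegative integer combinations of the $t_B$, so they attain a minimum. After sorting its multiplicities, a class of minimal degree is standard.

Conversely, let $D$ be rational and standard with $F\cdot D>0$. By Lemma 3.1, it is nonnegative on $\mathcal W_n=W\cdot e_1$. By Lemma 4.4, $\mathbb B(D)$ contains no divisor. So $D$ is movable, and real standard classes follow by taking limits.

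Finally, a pseudoeffective class is the sum of a class in $\overline{\mathrm{Mov}}(X)$ and a nonnegative combination of prime divisors [Nak, III.1]. Each summand either has $F\le0$ or lies in $\mathcal C$. ∎

## 5. Points on a nodal curve

Let $Q\subset\mathbb P^n$ be the curve
$$t\mapsto(1+t^{n+1}:t:\dots:t^n).$$
It is an integral nodal curve of arithmetic genus one, embedded by a complete linear system $|L|$ of degree $n+1$. In this section the $p_i$ are smooth points of $Q$, chosen so that the homomorphism
$$\rho:\Lambda\to\operatorname{Pic}Q,\qquad H\mapsto L,\quad E_i\mapsto p_i,$$
is injective.

### 5.1 Secant scrolls under Cremona transformations

For $A\in\operatorname{Pic}^kQ$ with $2\le k\le n$, let $\Sigma_A$ be the closure of the union of the linear spans of the divisors in $|A|$. It is irreducible.

**Lemma 5.1.** The points are Cremona-general. In every marking, they lie on a copy of $Q$ with the same homomorphism $\rho$. A change of marking carries $\Sigma_A$ birationally to a variety of the same kind, with the same $k$, and preserves the class $(k-1)L-(n-1)A$.

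*Proof.* The class $\eta=\rho(\alpha)$ is nonzero of degree zero. So $p_1,\dots,p_{n+1}$ are independent, and likewise any $n+1$ of the points.

The dualizing sheaf of $Q$ is trivial. Summing residues at the $p_i$, $i\in\Gamma$, therefore identifies $H^0(L)^*$ with $\bigoplus_{i\in\Gamma}\eta^{-1}|_{p_i}$. For a rational section $\phi$ of $\eta^{-1}$ that is regular at these points, put $\mathrm{ev}(\phi)=(\phi(p_i))_{i\in\Gamma}$.

Let $\mathfrak a$ be an effective divisor of degree $k$, with $1\le k\le n$, supported at smooth points other than $p_1,\dots,p_{n+1}$. By the residue theorem, $\mathrm{ev}$ maps $H^0(\eta^{-1}(\mathfrak a))$ into the annihilator of $H^0(L-\mathfrak a)$. The map is injective and both spaces have dimension $k$. So its image is the affine cone over the span of $\mathfrak a$.

The Cremona transformation sends $\mathrm{ev}(\phi)$ to $\mathrm{ev}(1/\phi)$. Its target is given by the same construction with $-\eta$ in place of $\eta$, that is, with $L-2\eta$ in place of $L$. If $\phi$ has polar class $A$, then $1/\phi$ has polar class $A-\eta$. So a general $q\in Q$ goes to $q-\eta$, as does each $p_i$ with $i\notin\Gamma$, and $\Sigma_A$ goes to $\Sigma_{A-\eta}$. The variety $\Sigma_A$ meets the open torus because $|A-\eta|$ is base point free.

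Now translate the target curve by $\eta$. The new data are
$$L+(n-1)\eta,\qquad p_i+\eta\ \ (i\in\Gamma),\qquad p_i\ \ (i\notin\Gamma),\qquad A+(k-1)\eta .$$
The first three are $\rho(\mathrm{Cr}H)$ and the $\rho(\mathrm{Cr}E_i)$. The class $(k-1)L-(n-1)A$ is unchanged. Since $\rho$ is injective, the argument can be iterated. ∎

**Lemma 5.2.** If $c'\ne\pm c$ and $S_c\cap S_{c'}\ne\emptyset$, then $j(c)+j(c')\ge n+2$.

*Proof.* Let $z\in S_c\cap S_{c'}$. Suppose $j=j(c)\le j'=j(c')$ and $j+j'\le n+1$.

*Case $j=1$.* We may take $c=-e_1$. The only Weyl divisor on which $c$ is positive is $E_1$. By (4.1), $\mathcal E\cap c'^\perp\subset\{c\ge0\}$. This set spans $c'^\perp\ne c^\perp$, so it contains $E_1$.

For any other $B\in\mathcal E$, the class $B+m_1(B)E_1$ lies in $\mathcal C\cap c^\perp$, and hence in $\operatorname{cone}(M_z)$. So $c'\cdot B\ge0$. This is impossible, since $c'$ takes both signs on $\mathcal E$.

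*Case $j\ge2$.* The map
$$\Big(\delta h-\sum\mu_ie_i\Big)^\sharp=\delta H-(n-1)\sum\mu_iE_i$$
is injective and $W$-equivariant. Choose a marking with $c=c_I$, and put $A=\sum_{i\in I}p_i$. Let $\widehat\Sigma\subset U$ be the closure of the preimage of $\Sigma_A$ in $V(\sigma_0)$. Since $\Sigma_A$ contains the span of the $p_i$ with $i\in I$, we have $S_c\subset\widehat\Sigma$.

Now pass to a marking with $c'=c_{I'}$ and $I'\subset\Gamma$, and let $L,p_i,\eta$ refer to it. By Lemma 5.1, $\widehat\Sigma$ arises in the same way from some $\Sigma_{A'}$, where $\deg A'=j$ and
$$(j-1)L-(n-1)A'=\rho(c^\sharp).\tag{5.1}$$

The ratios $y_i/x_i$ are homogeneous coordinates on $\mathbb P^n$. Write $\phi=f'/f$ in the proof of Lemma 5.1. With suitable trivializations at the $p_i$, a general point of $\widehat\Sigma\cap U_1$ then admits a nonzero pair $(f,f')\in H^0(A')\oplus H^0(A'-\eta)$ with
$$y_if(p_i)=x_if'(p_i)\qquad(i\in\Gamma).$$
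This is a closed condition, so it holds at $z$.

Since $z\in S_{c'}$, we have $y_i=0\ne x_i$ for $i\in\Gamma\setminus I'$, and $y_i\ne0$ for $i\in I'$. So $f'$ vanishes at the $n+1-j'\ge j$ points indexed by $\Gamma\setminus I'$.

- If $f'\ne0$, then $j=n+1-j'$ and $A'=L-\sum_{i\in I'}p_i$. By (5.1), $\rho(c^\sharp)=-\rho(c'^\sharp)$.
- If $f'=0$, then $f\ne0$ vanishes at the $j'\ge j$ points indexed by $I'$. So $j=j'$ and $A'=\sum_{i\in I'}p_i$. By (5.1), $\rho(c^\sharp)=\rho(c'^\sharp)$.

Since $\rho$ is injective, $c'=\pm c$, a contradiction. ∎

### 5.2 Non-containment

**Proposition 5.3.** For $c\in\mathcal W$ and rational $D\in\mathcal C$ with $c\cdot D\ge0$, the set $S_c$ meets $V(D)$.

*Proof.* It suffices to show that $S_c\cap S_{c'}$ is not dense in $S_c$ for any $c'\ne c$. Indeed, a very general point of $S_c$ then lies in no other $S_{c'}$. By (4.2) it lies in $V(\sigma_+)$ for a chamber $\sigma_+$ adjacent to $c^\perp$, and Lemma 4.4 applies.

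Take a counterexample $(c,c')$ with $j=j(c)$ minimal. Then $c'\ne-c$, and $j\ge2$ by Lemma 5.2. Join general rational points of $c^\perp\cap\operatorname{int}\mathcal C$ and $c'^\perp\cap\operatorname{int}\mathcal C$ by a segment. It passes through chambers $\tau_0,\dots,\tau_m$, crossing distinct walls one at a time. Put $c_0=c$. For $l\ge1$, let $c_l$ define the wall between $\tau_{l-1}$ and $\tau_l$, with $c_l>0$ on $\tau_l$.

By (4.1) and the convexity of $\operatorname{cone}(M_z)$, the set $S_c\cap S_{c'}$ lies in every $V(\tau_l)$. In particular, $c$ and $c'$ are positive on all $\tau_l$. Let $\bar S$ be the closure of $S_c$ in $U$. Let $Z_l\subset Y_{\tau_l}$ be the image of $\bar S\cap V(\tau_l)$. It is a projective variety of dimension $j-1$. We claim that
$$\bar S\cap V(\tau_l)\ \subset\ S_c\ \cup\bigcup_{1\le i\le l,\ j(c_i)<j}S_{c_i}.\tag{5.2}$$

For $l=0$ this holds because $Z_0=P_c$. In passing from $l-1$ to $l$, the only new points lie over $P_{c_l}$, by (4.2). Suppose $Z_l$ meets $P_{c_l}$. The varieties $Z_{l-1}$ and $Z_l$ have the same image in the base of the flip, so $Z_{l-1}$ meets $P_{-c_l}$. By induction, $S_{-c_l}$ meets some $S_{c_i}$ with $i<l$ and $j(c_i)\le j$. Lemma 5.2 gives
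$$n+1-j(c_l)+j(c_i)\ge n+2 ,$$
so $j(c_l)<j$. This proves (5.2).

At the other end of the segment, $Z_m\subset P_{c'}$. Choose $B\in\mathcal E\cap c^\perp$ with $c'\cdot B\ne0$. By (4.1), $x_B$ is nowhere zero on $S_c$, and therefore $c'\cdot B>0$. So $x_B$ cuts out a nonempty divisor on $Z_m$.

The preimage in $U$ of a component of this divisor has dimension $s+j-1$. It lies in $S_{c'}$ and is disjoint from $S_c$. By (5.2), a dense subset of it lies in some $S_{c_i}$ with $j(c_i)\le j-1$. Since $\dim S_{c_i}=s+j(c_i)$, that subset is dense in $S_{c_i}$. So $(c_i,c')$ is a counterexample with smaller $j$, a contradiction. ∎

### 5.3 Vanishing

**Lemma 5.4.** There is a hypersurface $\Delta\subset\mathbb P^n$ of degree $n+1$, with multiplicity at least $n-1$ along $Q$, such that $(\mathbb P^n,\Delta)$ is log canonical.

*Proof.* The curve $Q$ is the image of the rational normal curve $v_i=t^i$ in $\mathbb P^{n+1}$ under the projection to the coordinates $v_0+v_{n+1},v_1,\dots,v_n$.

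For $b-a=2r\ge0$, let $G_{a,b}=\det(v_{a+i+l})_{0\le i,l\le r}$. This form has degree $r+1$. It has multiplicity at least $r$ along the rational normal curve, where the matrix has rank at most one. Its lexicographic initial term is $v_av_{a+2}\cdots v_b$. Put
$$G=\begin{cases}(G_{0,n-1}+G_{2,n+1})\,G_{1,n}&n\text{ odd},\\ G_{0,n}G_{1,n-1}+G_{2,n}G_{1,n+1}&n\text{ even}.\end{cases}$$

The variables $v_0$ and $v_{n+1}$ occur linearly in $G$, with the same coefficient. This coefficient is $G_{2,n-1}G_{1,n}$ for $n$ odd and $G_{2,n}G_{1,n-1}$ for $n$ even. So $G$ is a form on $\mathbb P^n$, and it has the required degree and multiplicity.

The initial term of $G$ is $(v_0+v_{n+1})v_1\cdots v_n$. Thus a one-parameter group degenerates $\Delta=\{G=0\}$ to the toric boundary. Log canonicity is an open condition, so $(\mathbb P^n,\Delta)$ is log canonical. ∎

We use the Ambro–Fujino vanishing theorem in the following form [Fu, Theorem 6.3(ii)]. Let $\psi:Y'\to Z$ be a morphism of projective varieties with $Y'$ smooth, and let $\Delta'$ be a reduced simple normal crossing divisor on $Y'$. Let $L'$ be a Cartier divisor such that $L'-K_{Y'}-\Delta'$ is ℚ-linearly equivalent to the pullback of an ample ℚ-divisor. Then $H^p(Z,\psi_*\mathcal O(L'))=0$ for $p>0$.

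**Proposition 5.5.** For integral $D\in\bar\sigma\cap\mathcal C$, we have $H^i(Y_\sigma,L_D)=0$ for all $i>0$.

*Proof.* The variety $Y=Y_\sigma$ is smooth, projective and rational. If $D$ is degenerate, then $L_D$ is semiample of Iitaka dimension zero, hence trivial, and the claim is clear.

Otherwise consider $f:Y\to Z(D)$. The bundle $L_D$ is the pullback of an ample ℚ-divisor. Let $\Omega$ be an $n$-form on $\mathbb P^n$ with divisor $-\Delta$. It has no zeros on X, because $\Delta$ has multiplicity at least $n-1$ at each $p_i$. So it has no zeros on the birational contraction $Y$.

By log canonicity, on a log resolution $g:Y'\to Y$ we have $\operatorname{div}\Omega=N'-\Delta'$. Here $N'$ is effective and exceptional, and $\Delta'$ is reduced with simple normal crossings. Apply the vanishing theorem to $\psi=fg$ and $L'=g^*L_D+N'$. Since $g_*\mathcal O(L')=L_D$, we get $H^p(Z(D),f_*L_D)=0$ for $p>0$. The higher direct images of $L_D$ vanish by Lemma 4.5. ∎

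## 6. Very general points

**Lemma 6.1.** Propositions 5.3 and 5.5 hold for very general points.

*Proof.* Lift the points of §5 to points over $\mathfrak o=\mathbb C[[t]]$ whose coordinates are algebraically independent over ℚ. A field isomorphism $\overline{\mathbb C((t))}\cong\mathbb C$ identifies the geometric generic fibre with any prescribed very general configuration. So it suffices to treat that fibre.

The special fibre is Cremona-general, so all changes of marking are defined over $\mathfrak o$. Hence so are the sections $x_B$, the charts $U_w$ and the coordinate subspaces $S_c$, compatibly with passage to either fibre. A Weyl monomial that is not identically zero on the special fibre of $S_c$ is not identically zero on its generic fibre. This transfers Proposition 5.3.

Fix a rational $A\in\sigma$. For $z\in V(\sigma)$ on either fibre, $A$ lies in the interior of $\operatorname{cone}(M_z)$. Choose a chart containing $z$, and choose coordinates nonzero at $z$, including the frame, whose degrees form a basis of $\Lambda$. Then some Weyl monomial $g$, of degree a multiple of $A$ and nonzero at $z$, is divisible by these coordinates. Over $\mathfrak o$, the set $\{g\ne0\}$ is a trivial $T$-torsor over an open subset of $\mathbb A^n_{\mathfrak o}$.

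Finitely many such sets cover both fibres. Their quotients glue, inside the Proj of the section ring of $A$ over $\mathfrak o$, to a smooth quasi-projective $\mathfrak o$-scheme $\mathcal Y$. Its fibres are the two varieties $Y_\sigma$, and it carries the bundles $L_D$.

A projective closure of $\mathcal Y$ has connected special fibre, by Zariski's connectedness theorem. The special fibre of $\mathcal Y$ is open and closed in it. So $\mathcal Y$ is projective, and semicontinuity transfers Proposition 5.5. ∎

### Proof of Theorem C

Let $c\in\mathcal W$ be positive on $\sigma_X$. By Proposition 5.3, $S_c$ meets $V(\sigma_X)$. Let $\Pi_c\subset X$ be the closure of the image of this intersection. It is irreducible of dimension $j(c)-1$.

We have $\Pi_{e_i}=E_i$, and $\Pi_{c_I}$ is the strict transform of the span of the $p_i$ with $i\in I$. If $c$ and $\mathrm{Cr}(c)$ are both positive, a general point of $S_c$ lies in $V(\sigma_0)\cap V(\mathrm{Cr}\,\sigma_0)$. So the Cremona transformation maps $\Pi_c$ birationally onto the variety $\Pi_{\mathrm{Cr}(c)}$ of the new configuration. By Lemma 4.3(b),(e), the $\Pi_c$ are therefore exactly the effective Cremona transforms of linear spans. These are the Weyl planes.

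The stable base locus of $D$ is the image of $V(\sigma_X)\setminus V(D)$. By Lemma 4.4, it is the union of the $\Pi_c$ with $c\cdot D<0$. By Proposition 5.3, it does not contain $\Pi_c$ when $c\cdot D\ge0$.

Finally, a function of weight $-k<0$ on $N_c$ vanishes to order at least $k$ along $S_c$. Equality holds if and only if the function is not identically zero on $S_{-c}$. If $c\cdot D<0$, then Proposition 5.3 applied to $-c$ gives a section of a multiple of $D$ for which equality holds. ∎

### Proof of Theorem D

Choose a chamber $\sigma$ with $D\in\bar\sigma$. By (4.3) and Lemma 6.1,
$$h^0(X,D)=\chi(Y_\sigma,L_D).$$
Follow a general segment from $\sigma_0$ to $\sigma$. At the start, $\chi=\binom{n+d}{n}$. The segment crosses the walls of the positive classes $c$ that are negative on $\sigma$. Each of these has $c\cdot D\le0$, and they include all positive $c$ with $c\cdot D<0$.

Consider one crossing, and put $k=-c\cdot D\ge0$ and $j=j(c)$. By (4.2) there are exact sequences
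$$\cdots\to H^i_{S_{\mp c}}(V(D_0),\mathcal O)_D\to H^i(V(D_0),\mathcal O)_D\to H^i(Y_{\sigma_\pm},L_D)\to\cdots,$$
where the subscript denotes the part of degree $D$. By excision, the local cohomology can be computed on $N_c$. Write $\mathbf x$ for the $j$ coordinates of weight $1$ and $\mathbf y$ for the $n+1-j$ coordinates of weight $-1$.

Local cohomology along $S_c=\{\mathbf y=0\}$ has only positive weights, so its part of degree $D$ is zero.

Local cohomology along $S_{-c}=\{\mathbf x=0\}$ is concentrated in cohomological degree $j$. Its part of degree $D$ has a basis of monomials $\mathbf x^{-\mathbf 1-\mathbf a}\mathbf y^{\mathbf b}$, with $\mathbf a,\mathbf b\ge0$ and $|\mathbf a|+|\mathbf b|=k-j$. Each is multiplied by a uniquely determined Laurent monomial in the coordinates of weight zero. There are $\binom{n+k-j}{n}$ such monomials. Therefore
$$\chi(Y_{\sigma_-},L_D)=\chi(Y_{\sigma_+},L_D)+(-1)^j\binom{n+k-j}{n}.$$
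Summing over the crossings gives (1.1). ∎

## 7. Consequences

### Proof of Corollary 1.1

A nonlinear positive class $c$ contributes to (1.1) only if $c\cdot D\le-2$. Suppose such a class exists, and take one of minimal degree. Sorting its multiplicities does not increase $c\cdot D$.

By Lemma 4.3(e), $\mathrm{Cr}(c)=c-t\alpha^\vee$ is positive, with $t\ge1$. Also $\mathrm{Cr}(c)\cdot D\le c\cdot D$. By minimality $\mathrm{Cr}(c)=c_I$, and then $t=|I\setminus\Gamma|-1$. Choose distinct $k,l\in I\setminus\Gamma$. Since $D$ is standard,
$$c\cdot D\ \ge\ (d-m_k-m_l)+\alpha^\vee\cdot D\ \ge\ nd-(m_1+\dots+m_{n+3})\ \ge\ -1,$$
a contradiction.

So only linear classes contribute. They give the terms with $|I|\le n$ of
$$\sum_I(-1)^{|I|}\binom{n+d-\sum_{i\in I}(d-m_i+1)}{n}.$$
The terms with $|I|>n$ vanish, because then $\sum_{i\in I}(d-m_i)\ge2d$. This sum is the stated coefficient. ∎

For $s=n+4$, the set $\mathcal W_2^+$ consists of the lines through two points and the rational normal curves through $n+3$ points. Indeed, a Cremona transformation sends each of these classes to another one or to a non-positive class, and Lemma 4.3(e) applies. We use this below.

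### Proof of Corollary 1.2

By minimizing the degree, every prime divisor is either a Weyl divisor or $W$-equivalent to a standard class. A standard class satisfies
$$\sum m_i\le\frac{s(n-1)}{n+1}\,d .$$
For $X^4_8$ this gives $F\cdot D>0$. So all effective classes lie in $\mathcal C$, and Theorem D applies.

For $X^3_8$ and $X^5_9$ we have $s(n-1)=(n+1)^2$. So a standard class has $F\cdot D\ge0$, with equality only for multiples of $-K$. A parameter count gives $h^0(-K/2)\ge2$. Adding a positive multiple of $-K$ to a nonzero admissible class preserves admissibility. Hence
$$\mathrm{Eff}(X)=\mathcal C+\mathbb R_{\ge0}(-K)=\mathcal C\cup\mathbb R_{\ge0}(-K).$$

An accumulation ray of Weyl divisors is isotropic and orthogonal to $K$. The form is negative semidefinite on $K^\perp$, with kernel $\mathbb RK$. So the only accumulation ray is that of $-K$, and $\mathrm{Eff}(X)$ is closed and equals $\bar{\mathcal C}$. Part (1) now follows from Theorems B and C.

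For (2), the listed classes are nonnegative on $\mathrm{Eff}(X)$. By the dual of the argument just given, their rays accumulate only at $F$, so they generate a closed cone.

Suppose $D$ is nonnegative on these classes. Then $D+\varepsilon A$ is positive on them, for $A$ ample and $\varepsilon>0$. For $k<s$, the group $W_k$ is finite, and the sum of the orbit $W_k\cdot h$ is a positive multiple of $F\circ\pi_k$. Together with (2.2), this shows that $D+\varepsilon A$ is admissible. So $D$ is pseudoeffective. The listed classes thus generate the dual of the pseudoeffective cone, which is the cone of moving curves [BDPP].

For (3), it remains to treat $D=(3k;(2k)^9)$ on $X^5_9$. Here $c\cdot D=k(j(c)-3)$, so the right side of (1.1) is
$$\binom{3k+5}{5}-9\binom{2k+4}{5}+45\binom{k+3}{5}=k+1 .$$
A pencil in $|-K/2|$ gives $h^0(D)\ge k+1$. For the upper bound, specialize the points to very general points of a smooth elliptic normal sextic. Its normal bundle $\mathcal N$ is semistable of slope 9 [EL].

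Suppose a nonzero section of $D$ has multiplicity $l<2k$ along the sextic. Its leading term is a nonzero section of
$$\operatorname{Sym}^l\mathcal N^*\otimes\mathcal O(3k)\otimes\mathcal O\Big(-(2k-l)\sum p_i\Big).$$
This bundle is a very general degree-zero twist of a semistable bundle of degree zero, so it has no sections. Hence the multiplicity along the sextic is at least $2k$. The multiplicity along each secant line is then at least $4k-3k=k$.

The secant variety of the sextic is a complete intersection of two cubics [Fi]. So the section lies in the $k$-th power of their ideal, and is a form of degree $k$ in these two cubics. Thus $h^0(D)\le k+1$. ∎

### The hyperplane F = 0 is a true boundary

**Example 7.1.** On $X^6_{10}$, the class $D_0=(10;7^{10})$ is standard with $F\cdot D_0=0$. By Lemma 4.3(e), a class $c\in\mathcal W_j^+$ has degree $j-1+5t$ and $\sum\mu_i=j+7t$, where $t\ge0$, with $t=0$ only for linear classes. So $c\cdot D_0=3j-10+t$.

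Apply Theorem D to multiples of $(10;(7-\varepsilon)^{10})$ and let $\varepsilon\to0$. This gives
$$\operatorname{vol}(D_0)=10^6-10\cdot7^6+45\cdot4^6+10\cdot3^6-120=15000 .$$
So $D'=(10;(7+\varepsilon)^{10})$ is big for small $\varepsilon>0$, while $F\cdot D'<0$. Taking cones shows that $F$ is not a limit of moving curves on $X^n_{n+4}$ for any $n\ge6$. This answers [BDPS, Question 7.5].

Now lift the ten points to general points of $\mathbb P^7$, and project the rational normal curve through them. The result is an irreducible curve of class $F$ through all ten points, and it lies in $\mathbb B(D')$. For small $\varepsilon$, the positive classes with $c\cdot D'<0$ have $j\le3$ and $t\le1$. Each corresponding Weyl plane is determined by at most nine of the points, and so misses the remaining ones. The curve therefore lies in none of these planes. Hence the formula of Theorem C fails for big classes arbitrarily close to $\mathcal C$.
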